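\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\ho}{\mathbf{ho}}
\newcommand{\cof}{\rightarrowtail}
\newcommand{\we}{\xrightarrow{\sim}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dgm}{dgm}
\newcommand{\Lcolim}{\mathbf L\!\colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Homotopy colimits by attaching cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the axioms, of the theorem of Cisinski and
R\u{a}dulescu-Banu that every Anderson--Brown--Cisinski cofibration
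category determines a strong left Heller derivator. Diagrams of any shape
are resolved by attaching free cells, and the homotopy invariance of their
colimits comes from a lifting lemma. The proof uses no direct categories,
latching objects, simplicial methods or functorial factorizations.
\end{abstract}

\maketitle

\section*{Preface}

Quillen's model categories \cite{Quillen} carry more structure than
homotopy colimits require. Brown \cite{Brown} showed how much can be done
with one half of that structure, and Anderson \cite{Anderson} stated that
one half suffices for homotopy Kan extensions along all functors of small
categories. Complete proofs were given by R\u{a}dulescu-Banu \cite{RB} and
Cisinski \cite{Cisinski10}. The main theorem of \cite{RB} (Theorem 10.3.2,
credited there to Cisinski) says that if $\M$ is an
Anderson--Brown--Cisinski (ABC) cofibration category, then the homotopy
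categories $\ho(\M^\D)$ of diagrams form a strong left Heller derivator.
In particular, restriction along any functor of small categories has a
left adjoint on homotopy categories, and this adjoint can be computed
pointwise.

Two things make this difficult. Factorizations in $\M$ are not functorial,
so a map of diagrams cannot be factored one object at a time. There is also
no lifting axiom, so there is no evident way to compare two resolutions of
a diagram. We deal with each difficulty by one short lemma.

To factor a map of diagrams, we factor its components without any
compatibility, attach the results as free cells, and repeat. At each
object, the successive stages alternate with objects of the desired
homotopy type, so their colimit has that homotopy type
(Lemma~\ref{lem:fact}). To compare resolutions, we show that cells lift
through any weak equivalence once trivial cells have been attached to its
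source (Lemma~\ref{lem:lift}). With these lemmas the theorem follows in
its full generality. The only outside results used are the existence of
localizations and the basic facts on adjoints and ordinary Kan extensions.

\subsection*{Comparison with earlier proofs}

The proofs in \cite{RB} and \cite[\S 6]{Cisinski10} proceed in two stages.
They first develop Reedy cofibrations and their colimits over direct
categories. They then replace an arbitrary $\D$ by a direct category of
strings of arrows in $\D$, and compare the two homotopy theories of
diagrams. Both stages are absent here, and so are the gluing lemma and the
cofinality arguments on which they depend.

For model categories there are related treatments by Chach\'olski and
Scherer \cite{CS} and Cisinski \cite{Cisinski03}. Constructions of
Bousfield--Kan type \cite{Weibel, Rodriguez} use a simplicial enrichment or
a functorial realization, which the ABC axioms do not provide. Comparisons
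with $\infty$-categories \cite{Szumilo, Lenz, Cisinski19} give more
information than the theorem proved here, but they too rely on Reedy
theory. Closest in spirit to our proof is Groth's \cite{Groth}, which uses
the projective model structure and assumes that $\M$ is a combinatorial
model category. Our two lemmas recover enough of the projective structure
from the ABC axioms alone.

Several ideas are borrowed. Attaching cells repeatedly, and exploiting a
retraction, come from Quillen's small object and retract arguments. The
alternating sequence in Lemma~\ref{lem:fact} resembles the one used for
saturation in \cite[Lemma 7.2.2]{RB}, and a special case of the
construction is Milnor's infinite join \cite{Milnor}. All the statements
of Section~\ref{sec:ho} are known, and we prove them to keep the text
self-contained. To our knowledge, the new part is the pair of
Lemmas~\ref{lem:fact} and~\ref{lem:lift} and the proof built on them.

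\subsection*{Outline of the text}

Section~\ref{sec:axioms} lists the axioms, and Section~\ref{sec:ho}
describes the homotopy category. The two main lemmas are in
Section~\ref{sec:cells}. Section~\ref{sec:hocolim} constructs homotopy
colimits and proves the base change, conservation and realization
properties. Section~\ref{sec:der} assembles these into
Theorem~\ref{thm:main}.

\section{Cofibration categories}
\label{sec:axioms}

\subsection{The axioms}

Let $\M$ be a category with an initial object $0$ and two classes of maps,
called weak equivalences and cofibrations. A map in both classes is a
\emph{trivial cofibration}. An object $A$ is \emph{cofibrant} when $0\to A$
is a cofibration.

\begin{defn}[{\cite[Definition 1.1.1]{RB}}]
$\M$ is an \emph{(ABC) cofibration category} if it satisfies the following
six axioms, and a \emph{precofibration category} if it satisfies the first
four.
\begin{description}
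\item[CF1] The object $0$ is cofibrant, and cofibrations compose. Every
isomorphism is a weak equivalence, and it is a cofibration if its source
is cofibrant.
\item[CF2] Weak equivalences have the two out of three property.
\item[CF3] If $A$ and $C$ are cofibrant, the pushout of a (trivial)
cofibration $A\to B$ along any map $A\to C$ exists and is a (trivial)
cofibration.
\item[CF4] Every map with cofibrant source is the composite of a
cofibration followed by a weak equivalence.
\item[CF5] The sum of a set of (trivial) cofibrations with cofibrant
sources exists and is a (trivial) cofibration with cofibrant source.
\item[CF6] A sequence $A_0\to A_1\to\cdots$ of (trivial) cofibrations with
$A_0$ cofibrant has a colimit, and $A_0\to\colim A_n$ is a (trivial)
cofibration.
\end{description}
Fibration categories are defined dually. An \emph{ABC model category}
carries both structures, with the same weak equivalences.
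\end{defn}

\subsection{Conventions}

Discarding the cofibrations whose source is not cofibrant preserves the
axioms. We therefore assume that \emph{every cofibration has a cofibrant
source}. We write $\cof$ for cofibrations and $\we$ for weak equivalences.
To \emph{factor} a map means to apply CF4. By CF3, the sum of two cofibrant
objects exists and both inclusions are cofibrations. The map out of a sum
with components $f,g$ is written $f+g$.

The localization of $\M$ at its weak equivalences is denoted by $\ho\M$.
It has the same objects as $\M$, and is formed in a larger universe if
necessary. A transformation between functors on $\ho\M$ is natural as soon
as it is natural for the maps of $\M$. Index categories are small, and weak
equivalences of diagrams are defined pointwise.

\section{The homotopy category of a cofibration category}
\label{sec:ho}

In this section $\M$ is a precofibration category, and $\M_{cof}$ is its
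full subcategory of cofibrant objects. We describe the maps of $\ho\M$ by
fractions and draw two consequences.

\subsection{Cofibrant replacement}

\begin{lem}[Anderson]
\label{lem:anderson}
The functor $\ho(\M_{cof})\to\ho\M$ is an equivalence.
\end{lem}

\begin{proof}
For every $Y$ choose $q_Y\colon QY\we Y$ with $QY$ cofibrant. Let
$f\colon A\to Y$ have cofibrant source. A \emph{presentation} of $f$
consists of maps $i\colon A\to Z$ and $j\colon QY\to Z$ in $\M_{cof}$ and a
weak equivalence $p\colon Z\to Y$, with $pi=f$ and $pj=q_Y$. Factoring
$f+q_Y$ gives a presentation $Z_0$ in which $i+j$ is a cofibration. If $Z$
is another presentation, then factoring $Z_0\sqcup_{A\sqcup QY}Z\to Y$ gives
a third one to which both map. Hence the map
\[
\widetilde f=j^{-1}i\colon A\to QY
\]
of $\ho(\M_{cof})$ does not depend on the presentation. It is invertible if
$f$ is a weak equivalence. Moreover $\widetilde{q_Y}=1$, and
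$\widetilde{fg}=\widetilde f g$ for $g$ in $\M_{cof}$.

For $h\colon Y\to Y'$ put $Qh=\widetilde{hq_Y}$. A presentation of $f$ gives
$Qh\circ\widetilde f=\widetilde{hp}\,j\,j^{-1}i=\widetilde{hf}$. Thus $Q$ is
a functor $\M\to\ho(\M_{cof})$ that inverts weak equivalences. The natural
isomorphisms $q_Y$ and $\widetilde{1_A}$ show that it induces a
quasi-inverse.
\end{proof}

\subsection{Fractions}

Let $A,B$ be cofibrant. A \emph{fraction} $(f,s)$ from $A$ to $B$ is a
diagram $A\xrightarrow{f}Z\xleftarrow{s}B$ in which $s$ is a trivial
cofibration. Its \emph{value} is the map $s^{-1}f$ of $\ho\M$. The fraction
is \emph{cofibrant} if $f+s$ is a cofibration. A map of fractions is a map
$Z\to Z'$ under $A$ and $B$. Such a map is a weak equivalence and preserves
the value.

The next lemma is a form of Brown's calculus of fractions \cite{Brown}. We
prove it with connected components of categories of fractions, in the manner
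of Jardine \cite{Jardine}.

\begin{lem}[Brown]
\label{lem:brown}
Let $A,B,Y$ be cofibrant.
\begin{enumerate}
\item Every map $A\to B$ of $\ho\M$ is the value of a cofibrant fraction.
\item Let $A\xrightarrow{f}Z\xleftarrow{s}B$ be a cofibrant fraction, and
let $g\colon A\to Y$ and $h\colon B\to Y$ be maps of $\M$ with
$g=hs^{-1}f$ in $\ho\M$. Then there are a trivial cofibration
$t\colon Y\to Y'$ and a map $k\colon Z\to Y'$ with $kf=tg$ and $ks=th$.
\item If two maps $A\to B$ of $\M$ become equal in $\ho\M$ and one of them
is a weak equivalence, then so is the other.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:anderson} we may assume $\M=\M_{cof}$. Fix $A$, and let
$\pi(B)$ be the set of connected components of the category of fractions
from $A$ to $B$. We first show that taking values is a bijection
\begin{equation}
\label{eq:pi}
\pi(B)\longrightarrow\Hom_{\ho\M}(A,B).
\end{equation}
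Pushout along $b\colon B\to B'$ defines $b_*\colon\pi(B)\to\pi(B')$. This
makes $\pi$ a functor and \eqref{eq:pi} natural. If $b$ is a trivial
cofibration, then $(f,s)\mapsto(f,sb)$ is inverse to $b_*$, because of the
maps of fractions $Z\to Z\sqcup_BB'$ and
$1+s\colon Z\sqcup_BB'\to Z$. If $b$ is any weak equivalence, factor
$b+1_{B'}$ as $r(i+j)$. Then $i$ and $j$ are trivial cofibrations and
$rj=1$, so $b_*=r_*i_*$ is bijective. Thus $\pi$ is a functor on $\ho\M$.
The map $\phi\mapsto\phi_*(1_A,1_A)$ is a section of \eqref{eq:pi} by
naturality. It is surjective, since it sends $s^{-1}f$ to
$s_*^{-1}(f,1)=(f,s)$. So \eqref{eq:pi} is bijective.

Part (1) follows by factoring $f+s$. Part (3) follows because, by CF2, the
property that $f$ is a weak equivalence depends only on the component of
$(f,s)$.

For (2), let $Z_0$ be a cofibrant fraction from $A$ to $Y$. Call a fraction
$Z_1$ \emph{good} if there are maps of fractions $Z_0\to T\leftarrow Z_1$.
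Clearly $Z_0$ is good, as is any fraction that maps to a good one. Suppose
that $Z_1$ is good and maps to $Z_2$. After factoring
$Z_0\sqcup_{A\sqcup Y}Z_1\to T$, we may assume that $Z_1\to T$ is a trivial
cofibration. Then $T\sqcup_{Z_1}Z_2$ shows that $Z_2$ is good. Hence every
fraction in the component of $Z_0$ is good.

Now take $Z_0=Z\sqcup_BY$, the pushout of $(f,s)$ along $h$. It is a
cofibrant fraction with the same value as $(g,1_Y)$. So there are maps of
fractions $Z_0\to Y'\leftarrow Y$, and these provide $k$ and $t$.
\end{proof}

\subsection{Products and saturation}

The two consequences we need correspond to \cite[Theorem 7.1.1 and
Lemma 7.2.2]{RB}, and we deduce them in essentially the same way.

\begin{cor}
\label{cor:prod}
For a set of precofibration categories $\M_\alpha$, the functor
$\ho(\prod\M_\alpha)\to\prod\ho\M_\alpha$ is an isomorphism.
\end{cor}

\begin{proof}
The product is a precofibration category, and the functor is bijective on
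objects. It suffices to check full faithfulness on cofibrant objects.
Lemma~\ref{lem:brown}(1), applied in each factor, gives fullness. Suppose
that two cofibrant fractions $(f,s)$ and $(g,h)$ in the product have the
same value in each factor. Lemma~\ref{lem:brown}(2), applied in each factor,
gives a map $k$ and a weak equivalence $t$ in the product with $kf=tg$ and
$ks=th$. Therefore $s^{-1}f=h^{-1}g$.
\end{proof}

\begin{cor}
\label{cor:sat}
In a cofibration category, a map $f_0\colon A_0\to A_1$ between cofibrant
objects that is invertible in $\ho\M$ is a weak equivalence.
\end{cor}

\begin{proof}
Represent the inverse by a cofibrant fraction $(f_1,s)$. Then
$f_1\colon A_1\to A_2$ is a cofibration that is invertible in $\ho\M$, and
$f_1f_0$ is a weak equivalence by Lemma~\ref{lem:brown}(3). Repeating this
gives cofibrations $f_n\colon A_n\to A_{n+1}$ for $n\geq1$ such that every
$f_nf_{n-1}$ is a weak equivalence. Apply CF6 to the odd and to the even
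terms. Both $A_1$ and $A_2$ map to $\colim A_n$ by weak equivalences, so
$f_1$ is a weak equivalence, and then so is $f_0$.
\end{proof}

\section{Cellular diagrams}
\label{sec:cells}

From now on $\M$ is a cofibration category and $\D$ is an arbitrary small
category. This section uses nothing but the axioms.

\subsection{Attaching cells}

Let $X\in\M^\D$ be pointwise cofibrant. A \emph{cell} on $X$ is a triple
$(d,i,a)$ consisting of an object $d\in\D$, a cofibration $i\colon A\cof B$
and a map $a\colon A\to X_d$. The cell is \emph{trivial} if $i$ is. The
\emph{attachment} of a set of cells $(d_k,i_k,a_k)$ is the map $X\to X'$
defined by the pushouts
\begin{equation}
\label{eq:attach}
\vcenter{\xymatrix@C=50pt{
\coprod_{k,\ \alpha\colon d_k\to d}A_k
  \ar[r]^-{(X(\alpha)a_k)}\ar[d]_{\coprod i_k} & X_d\ar[d]\\
\coprod_{k,\ \alpha\colon d_k\to d}B_k\ar[r] & X'_d
}}
\end{equation}
where $\D$ acts on the sums by composition with $\alpha$. By CF5 and CF3
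these pushouts exist, and $X\to X'$ is a pointwise cofibration, trivial if
all the cells are. For any diagram $Y$:
\begin{equation}
\label{eq:up}
\parbox{0.8\textwidth}{a map $X'\to Y$ is the same as a map
$g\colon X\to Y$ together with maps $b_k\colon B_k\to Y_{d_k}$ such that
$b_ki_k=g_{d_k}a_k$.}
\end{equation}

\begin{defn}
The \emph{cellular maps} form the smallest class of pointwise cofibrations
that contains the attachments and, together with all maps of a sequence
$X^0\to X^1\to\cdots$, contains its composite $X^0\to\colim X^n$. The
\emph{anodyne maps} are defined in the same way using only trivial cells. A
diagram $X$ is \emph{cellular} if $0\to X$ is cellular.
\end{defn}

By CF6 these colimits exist pointwise, and anodyne maps are weak
equivalences. An isomorphism of pointwise cofibrant diagrams is an attachment
of no cells, so both classes are also closed under finite composition. Both
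are stable under pushout along maps to pointwise cofibrant diagrams, because
the pushout of an attachment attaches the same cofibrations, and pushouts
commute with colimits of sequences.

\subsection{The factorization lemma}

\begin{lem}[Cellular factorization]
\label{lem:fact}
Every map $X\to Y$ in $\M^\D$ with $X$ pointwise cofibrant is the composite
of a cellular map followed by a weak equivalence.
\end{lem}

\begin{proof}
Put $X^0=X$. Given $X^n\to Y$, choose for each $d\in\D$, independently, a
factorization
\[
X^n_d\cof Z^n_d\we Y_d .
\]
Let $X^n\to X^{n+1}$ be the attachment of all the cells
$(d,\,X^n_d\cof Z^n_d,\,1)$. By \eqref{eq:up}, the maps $Z^n_d\to Y_d$ extend
$X^n\to Y$ to $X^{n+1}$. We obtain $X\to X^\infty=\colim X^n\to Y$, where the
first map is cellular.

Fix $d$. According to \eqref{eq:attach}, $X^{n+1}_d$ arises from $X^n_d$ by
gluing in one copy of $Z^n_c$ for every arrow $c\to d$. Gluing in the copy
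indexed by $1_d$ yields $Z^n_d$. Gluing in the remaining copies is then a
pushout of a sum of cofibrations. So we have a sequence of cofibrations over
$Y_d$,
\[
X^0_d\cof Z^0_d\cof X^1_d\cof Z^1_d\cof X^2_d\cof\cdots,
\]
and $X^\infty_d=\colim Z^n_d$. Each $Z^n_d\to Z^{n+1}_d$ is a trivial
cofibration by CF2. Hence $Z^0_d\to X^\infty_d$ is a weak equivalence by CF6,
and $X^\infty_d\to Y_d$ is one by CF2.
\end{proof}

\begin{cor}
\label{cor:structures}
\mbox{}
\begin{enumerate}
\item With the pointwise cofibrations, $\M^\D$ is a cofibration category.
\item With the cellular maps as cofibrations, $\M^\D$ is a precofibration
category.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases CF4 is Lemma~\ref{lem:fact}. In (1) the other axioms hold
pointwise. In (2) they follow from the closure properties noted above, since
a cellular weak equivalence is a pointwise trivial cofibration.
\end{proof}

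\begin{rem}
Let $\M$ be the category of spaces, let $\D$ be a discrete group $G$, and
apply the construction to $\emptyset\to *$, taking for $Z^n$ the cone on
$X^n$. Then $X^{n+1}$ is the join $G*X^n$. So $X^\infty$ is Milnor's model of
$EG$, with the colimit topology.
\end{rem}

\subsection{The lifting lemma}

\begin{lem}[Cellular lifting]
\label{lem:lift}
Suppose given the solid commutative diagram
\[
\xymatrix@R=14pt@C=40pt{
X\ar[r]\ar[dd] & S\ar@{-->}[d]\ar@/^1.5pc/[dd]^{w}\\
 & S'\ar@{-->}[d]\\
Y\ar[r]\ar@{-->}[ur] & T
}
\]
in which $X\to Y$ is cellular, $S$ is pointwise cofibrant and $w$ is a weak
equivalence. Then there are dashed maps making the diagram commute, with
$S\to S'$ anodyne.
\end{lem}

\begin{proof}
We show that the class of cellular maps with this property contains the
attachments and is closed under composites of sequences.

Let $X\to Y$ attach the cells $(d_k,\,A_k\cof B_k,\,a_k)$. For each $k$
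choose a factorization
\[
S_{d_k}\sqcup_{A_k}B_k\cof C_k\we T_{d_k}.
\]
The map $S_{d_k}\to C_k$ is a cofibration, and it is trivial by CF2. Let
$S\to S'$ attach the trivial cells $(d_k,\,S_{d_k}\cof C_k,\,1)$. By
\eqref{eq:up}, the maps $C_k\to T_{d_k}$ define $S'\to T$, the maps
$B_k\to C_k\to S'_{d_k}$ define $Y\to S'$, and the diagram commutes.

Now let $X\to Y$ be the composite of a sequence of maps $X^n\to X^{n+1}$
with the property. Starting from $S^0=S$, we construct anodyne maps
$S^n\to S^{n+1}$ and compatible maps $X^n\to S^n$, all over $T$. Each step is
possible because $S^n\to T$ is a weak equivalence by CF2. Take
$S'=\colim S^n$.
\end{proof}

\section{Homotopy colimits in a cofibration category}
\label{sec:hocolim}

Let $u\colon\D\to\E$ be a functor of small categories. We write $u^*$ for
restriction, both on diagrams and on homotopy categories. For $X\in\M^\D$,
we say that $\colim^uX$ exists if there is a universal map
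$\eta_X\colon X\to u^*\colim^uX$. In that case $f^\flat\colon\colim^uX\to Y$
denotes the adjoint of a map $f\colon X\to u^*Y$. We shall see that
$\colim^u$ computes the homotopy colimit on cellular diagrams.

\subsection{Colimits of cellular diagrams}

\begin{lem}
\label{lem:invariance}
If $X$ is cellular, then $\colim^uX$ exists. On cellular diagrams,
$\colim^u$ takes weak equivalences to isomorphisms of $\ho(\M^\E)$.
\end{lem}

\begin{proof}
Let $X\to X'$ be cellular (respectively anodyne), and suppose that
$\colim^uX$ exists and is pointwise cofibrant. We claim that $\colim^uX'$
exists and that $\colim^uX\to\colim^uX'$ is cellular (respectively anodyne).
If $X\to X'$ attaches the cells $(d_k,i_k,a_k)$, then \eqref{eq:up} shows
that attaching the cells $(ud_k,i_k,\eta_Xa_k)$ to $\colim^uX$ produces
$\colim^uX'$. The claim passes to composites of sequences, since the colimit
of the $\colim^uX^n$ has the required universal property. This proves the
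claim, and the case $X=0$ gives the first assertion.

Write $G$ for $\colim^u$, regarded as a functor from cellular diagrams to
$\ho(\M^\E)$. We have just seen that $G$ inverts anodyne maps. Let
$w\colon X\to Y$ be a weak equivalence of cellular diagrams. Apply
Lemma~\ref{lem:lift} to $0\to Y$ and $w$, with $1_Y$ as the bottom map. This
gives
\[
w=ra,\qquad rs=1_Y,
\]
with $a\colon X\to X'$ anodyne and $s\colon Y\to X'$. Hence $Gw$ has a right
inverse. This holds for every weak equivalence of cellular diagrams, and in
particular for $s$. Since also $Gr\,Gs=1$, the maps $Gs$ and $Gr$ are
invertible, and so is $Gw$.
\end{proof}

\subsection{Homotopy colimits}

\begin{thm}[Existence of homotopy colimits]
\label{thm:adjoint}
The functor $u^*\colon\ho(\M^\E)\to\ho(\M^\D)$ has a left adjoint
$\Lcolim^u$. At a cellular diagram $X$, its value is $\colim^uX$ and its unit
is $\eta_X$.
\end{thm}

\begin{proof}
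Let $\mathcal H$ be the full subcategory of $\ho(\M^\D)$ on the cellular
diagrams. By Lemma~\ref{lem:anderson} and
Corollary~\ref{cor:structures}(2), its inclusion is an equivalence, and
$\mathcal H$ is the localization of the category of cellular diagrams. By
Lemma~\ref{lem:invariance}, $\colim^u$ induces a functor
$G\colon\mathcal H\to\ho(\M^\E)$, and $\eta$ is natural on $\mathcal H$. It
suffices to show that for cellular $X$ and arbitrary $Y$ the map
\[
\Theta\colon\Hom_{\ho(\M^\E)}(GX,Y)\to\Hom_{\ho(\M^\D)}(X,u^*Y),
\qquad\Theta(\phi)=u^*\phi\circ\eta_X,
\]
is bijective.

Choose $q\colon Z\we u^*Y$ with $Z$ cellular, and put
$\Psi(\psi)=q^\flat\circ G(q^{-1}\psi)$. By naturality of $\eta$,
\[
\Theta\Psi(\psi)=u^*(q^\flat)\,\eta_Z\,q^{-1}\psi=\psi .
\]
Next we observe that every map of diagrams $f\colon X\to u^*Y$ with cellular
source satisfies
\begin{equation}
\label{eq:strict}
\Psi(f)=f^\flat .
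\end{equation}
Indeed, Lemma~\ref{lem:fact} writes $f+q$ as $p(i+j)$, where $p$ is a weak
equivalence with cellular source. Then
$\Psi(f)=p^\flat\,Gj\,G(j^{-1}i)=p^\flat\,Gi=f^\flat$.

Let $h\colon Y\to Y'$ be a map of diagrams, and let $q'$ be the replacement
chosen for $u^*Y'$. Applying \eqref{eq:strict} to $u^*h\circ q$ gives
$hq^\flat=q'^\flat\,G(q'^{-1}\circ u^*h\circ q)$. It follows that
$h\,\Psi(\psi)=\Psi(u^*h\circ\psi)$, so $\Psi$ is natural in
$Y\in\ho(\M^\E)$. Therefore $\Psi\Theta(\phi)=\phi\,\Psi(\eta_X)=\phi$, again
by \eqref{eq:strict}.
\end{proof}

In \cite[Definition 9.6.1]{RB} the homotopy colimit is defined as the left
derived functor of the partially defined functor $\colim^u$. Our adjoint
satisfies this definition too. Whenever $\colim^uX$ exists, let
$\epsilon_X\colon\Lcolim^uX\to\colim^uX$ be the adjoint of $\eta_X$.

\begin{cor}
Let $\Lambda\colon\ho(\M^\D)\to\ho(\M^\E)$ be a functor. Let maps
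$\lambda_X\colon\Lambda X\to\colim^uX$ in $\ho(\M^\E)$ be given whenever
$\colim^uX$ exists, naturally for maps of diagrams. Then
$\lambda=\epsilon\delta$ for a unique natural map
$\delta\colon\Lambda\to\Lcolim^u$.
\end{cor}

\begin{proof}
On cellular diagrams $\epsilon$ is the identity, which forces
$\delta=\lambda$ there. This is natural on $\mathcal H$, so it extends
uniquely to $\ho(\M^\D)$. The equation $\lambda_X=\epsilon_X\delta_X$ for
general $X$ follows by naturality along a cellular replacement of $X$.
\end{proof}

For $e\in\E$, let $j\colon(u\downarrow e)\to\D$ be the projection, and let
$p$ be the functor from $(u\downarrow e)$ to the terminal category. The
arrows $ud\to e$ give a natural map $j^*u^*Y\to p^*Y_e$. The composite
\begin{equation}
\label{eq:cone}
j^*X\to j^*u^*\Lcolim^uX\to p^*(\Lcolim^uX)_e
\end{equation}
has an adjoint
\begin{equation}
\label{eq:bc}
\Lcolim^p(j^*X)\to(\Lcolim^uX)_e .
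\end{equation}

\begin{thm}[Base change]
\label{thm:bc}
The map \eqref{eq:bc} is an isomorphism.
\end{thm}

\begin{proof}
We may assume that $X$ is cellular. Then $j^*X$ is cellular as well. To see
this, fix an object $(d',\beta')$ of $(u\downarrow e)$. An arrow $d\to d'$ is
the same as an arrow $\beta\colon ud\to e$ together with an arrow
$(d,\beta)\to(d',\beta')$. By \eqref{eq:attach}, $j^*$ therefore takes
attachments to attachments: each cell $(d,i,a)$ is replaced by the cells
$((d,\beta),i,a)$ for all $\beta\colon ud\to e$. It also preserves composites
of sequences.

By Lemma~\ref{lem:invariance}, the ordinary colimit of $j^*X$ thus exists for
every $e$. The pointwise formula for Kan extensions \cite[X.3]{MacLane} then
says that the maps $X_d\to(\colim^uX)_{ud}\to(\colim^uX)_e$ form a colimit
cone on $j^*X$. By Theorem~\ref{thm:adjoint} for $u$, this cone represents
\eqref{eq:cone}. By Theorem~\ref{thm:adjoint} for $p$, its adjoint
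\eqref{eq:bc} is invertible.
\end{proof}

\subsection{The conservation property}

Evaluation at the objects and arrows of $\D$ defines a functor
$\dgm\colon\ho(\M^\D)\to(\ho\M)^\D$.

\begin{thm}
\label{thm:cons}
The functor $\dgm$ reflects isomorphisms.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:structures}(1) and Lemma~\ref{lem:brown}(1), every map
of $\ho(\M^\D)$ is, up to isomorphisms of source and target, a map $f$ of
pointwise cofibrant diagrams. If every $f_d$ is invertible in $\ho\M$, then
$f$ is a weak equivalence by Corollary~\ref{cor:sat}.
\end{proof}

\subsection{Realizing diagrams}

The main theorem needs the next result only for finite free categories. The
proof is the same for all free categories, which is the generality
considered in \cite{Lenz}.

\begin{thm}
\label{thm:real}
If $\D$ is the free category on a small directed graph, then $\dgm$ is
essentially surjective and full.
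\end{thm}

\begin{proof}
Let $\xi\colon\D\to\ho\M$ be a functor. Up to isomorphism, its values $A_d$
are cofibrant. For every edge $a\colon c\to d$ choose a cofibrant fraction
$A_c\xrightarrow{f_a}Z_a\xleftarrow{s_a}A_d$ with value $\xi(a)$. We build a
cellular diagram $R$ in two steps. First attach to $0$ a cell $0\cof A_d$ at
every object $d$. Then, for every edge $a\colon c\to d$, attach the cell
$f_a+s_a$ at $d$, along the summands $A_c$ and $A_d$ indexed by $a$ and
$1_d$. By \eqref{eq:up}, a map $R\to Y$ consists of maps
$g_d\colon A_d\to Y_d$ and $h_a\colon Z_a\to Y_d$ with
\begin{equation}
\label{eq:R}
h_as_a=g_d,\qquad h_af_a=Y(a)g_c .
\end{equation}
The identity of $R$ thus gives maps $\iota_d\colon A_d\to R_d$, and by
\eqref{eq:R} these form a natural map $\iota\colon\xi\to\dgm R$.

\emph{(i) Each $\iota_e$ is a weak equivalence.} By \eqref{eq:attach}, $R_e$
is the universal object equipped with maps $g_q\colon A_d\to R_e$ and
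$h_{q,a}\colon Z_a\to R_e$, for all paths $q\colon d\to e$ and edges
$a\colon c\to d$, such that
\[
h_{q,a}s_a=g_q,\qquad h_{q,a}f_a=g_{qa}.
\]
Every nonempty path is uniquely of the form $qa$, so the second equation
merely defines $g_{qa}$. Hence $R_e$ is the colimit of a sequence
$A_e=E^0\to E^1\to\cdots$, in which $E^n\to E^{n+1}$ is the pushout of
$\coprod s_a$ along the maps $g_q$, the sum being over the pairs $(q,a)$ with
$q$ of length $n$. By CF5, CF3 and CF6, $\iota_e$ is a trivial cofibration.
This proves essential surjectivity.

\emph{(ii) Every map $\phi\colon\dgm R\to\dgm Y$ lifts to $\ho(\M^\D)$.} We
are free to replace $Y$ by a weakly equivalent diagram, so assume that it is
pointwise cofibrant. Represent each $\phi_d\iota_d$ by a fraction with
denominator $t_d\colon Y_d\cof T_d$, and attach the trivial cells
$(d,t_d,1)$ to $Y$. After this replacement, each $\phi_d\iota_d$ is
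represented by a map $g_d\colon A_d\to Y_d$ of $\M$.

For an edge $a\colon c\to d$, naturality gives $Y(a)g_c=g_ds_a^{-1}f_a$ in
$\ho\M$. By Lemma~\ref{lem:brown}(2), the equations \eqref{eq:R} for $h_a$
can be solved after composing with some trivial cofibration
$t_a\colon Y_d\cof T_a$. Let $Y\we Y'$ attach all the trivial cells
$(d,t_a,1)$. The solutions define a map $R\to Y'$, and the zig-zag
$R\to Y'\leftarrow Y$ lifts $\phi$, because $\iota$ is invertible.

\emph{(iii) Fullness.} Let $X$ be pointwise cofibrant, and take $\xi=\dgm X$.
By (ii), $\iota^{-1}$ lifts to a map $R\to X$ of $\ho(\M^\D)$, which is
invertible by Theorem~\ref{thm:cons}. So (ii) holds with $X$ in place of $R$.
Every diagram is weakly equivalent to such an $X$.
\end{proof}

\section{Derivators}
\label{sec:der}

It remains to express these results in the language of Heller \cite{Heller}
and Grothendieck. We use the axioms of \cite[\S 10.2]{RB}.

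\subsection{The derivator axioms}

A category $\M$ with weak equivalences defines a $2$-functor
$\mathbb D(\D)=\ho(\M^\D)$ on all small categories, contravariant in functors
and covariant in natural maps.

\begin{defn}
$\M$ is \emph{strongly left Heller derivable} if $\mathbb D$ has the
following properties.
\begin{description}
\item[Der1] For every set of small categories $\D_k$, the functor
$\mathbb D(\coprod\D_k)\to\prod\mathbb D(\D_k)$ is an equivalence.
\item[Der2] A map of $\mathbb D(\D)$ is invertible if its value at each
object of $\D$ is invertible.
\item[Der3l] Every restriction functor $u^*$ has a left adjoint.
\item[Der4l] The maps \eqref{eq:bc}, formed with these adjoints, are
isomorphisms.
\item[Der5] For $\D$ finite and free, and $\E$ arbitrary, the functor
$\mathbb D(\D\times\E)\to\mathbb D(\E)^\D$ is full and essentially surjective.
\end{description}
For \emph{strongly right Heller derivable}, replace left adjoints by right
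adjoints and $(u\downarrow e)$ by $(e\downarrow u)$, reversing \eqref{eq:bc}.
If both conditions hold, $\M$ is \emph{strongly Heller derivable}.
\end{defn}

\subsection{Derivability of cofibration categories}

\begin{thm}[Cisinski, R\u{a}dulescu-Banu]
\label{thm:main}
Let $\M$ be a category with weak equivalences.
\begin{enumerate}
\item If $\M$ is an ABC cofibration category, it is strongly left Heller
derivable.
\item If $\M$ is an ABC fibration category, it is strongly right Heller
derivable.
\item If $\M$ is an ABC model category, it is strongly Heller derivable.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), every category of diagrams in $\M$ is a cofibration category by
Corollary~\ref{cor:structures}(1). Then:
\begin{itemize}
\item[--] Der1 is Corollary~\ref{cor:prod} for the categories $\M^{\D_k}$;
\item[--] Der2 is Theorem~\ref{thm:cons};
\item[--] Der3l is Theorem~\ref{thm:adjoint};
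\item[--] Der4l is Theorem~\ref{thm:bc};
\item[--] Der5 is Theorem~\ref{thm:real} for the cofibration category
$\M^\E$.
\end{itemize}
Part (2) is part (1) for $\M^{op}$, since
$\ho(\M^\D)^{op}=\ho((\M^{op})^{\D^{op}})$ and the opposite of a finite free
category is finite and free. Part (3) combines (1) and (2).
\end{proof}

\subsection{Odds and ends}

It is asked in \cite[\S 10.4]{RB} whether CF6 can be weakened or omitted in
Theorem~\ref{thm:main}. Our proof does not settle that question, since
Lemma~\ref{lem:fact} depends on CF6 directly.

\end{document}
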